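# Extender-based Prikry forcing as an algebra of fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Merimovich's extension of the Gitik–Magidor theorem to arbitrary extenders, including its supercompact and huge cases. An elementary embedding induces an endomorphism of a Cohen algebra, and we force with its fixed points. The proof needs no trees, no Prikry lemma and no iterated ultrapowers.

## 1. Introduction

We write $j[X]$ for the pointwise image of $X$.

**Theorem.** *Assume GCH. Let $j:V\to M$ be an elementary embedding into a transitive class, with critical point $\kappa$. Let $\lambda\ge\kappa$ be a cardinal with ${}^\lambda M\subseteq M$. Suppose that $\lambda$ is regular or, more generally, that $j(\operatorname{cf}\lambda)>\lambda$. Then there is a complete Boolean algebra $\mathbb F$ such that, in every generic extension by $\mathbb F$:*

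1. *there are no new bounded subsets of $\kappa$;*
2. *every $V$-regular cardinal in $[\kappa,\lambda]$ has cofinality $\omega$;*
3. *all other $V$-regular cardinals remain regular, so all cardinals outside $(\kappa,\lambda]$ are preserved;*
4. *$2^\kappa=|j(\lambda)|^V$.*

The case $\lambda=\kappa$ is the main theorem of Merimovich [M1, §3]. It gives a cardinal-preserving extension, with no new bounded subsets of $\kappa$, in which $\operatorname{cf}\kappa=\omega$ and $2^\kappa=|j(\kappa)|$.

The case $\lambda>\kappa$ is stated in [M1, §6] with the proofs omitted. That statement places no restriction on $\lambda$, but the directedness claim on which it rests assumes $\lambda^{<\lambda}=\lambda$. Our hypothesis covers all such $\lambda$. Some restriction is necessary, as the remark ending §5 shows.

### Previous proofs

Gitik and Magidor [GM] introduced extender-based Prikry forcing, under a restriction on the length of the extender; see also [G]. Merimovich [M1] removed the restriction and identified the direct extension order with a Cohen forcing. His later presentations [M2, M3] simplify the conditions by using measures on sets of partial functions. These proofs attach trees or measure-one sets to Cohen conditions, prove a Prikry lemma, and preserve the successor cardinal by a further fusion or properness argument.

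Hayut [H, §3.1], following ideas of Merimovich, avoids defining the forcing. He iterates the embedding, transfers a Cohen generic along the iteration, and proves an intersection theorem of Bukovský–Dehornoy type. In that approach, the existence of a forcing comes from Bukovský's characterization of generic extensions.

### What is new

The contribution is the construction and the resulting proof. We define a $\kappa$-complete endomorphism $T$ of a Cohen algebra $\mathbb B$ and put
$$\mathbb F=\{b\in\mathbb B:Tb=b\}.$$
The algebra $\mathbb F$ is complete, although it is not a complete subalgebra of $\mathbb B$. Enough joins agree in the two algebras for the preservation properties to pass from $\mathbb B$ to $\mathbb F$. The new sequences come from evaluating $T$ on events that involve one or two coordinates.

The only combinatorial step is Lemma 1, a closing-off argument about Cohen conditions. We do not even derive an extender from $j$. The whole proof, including the upper bound on $2^\kappa$, is in §§2–5.

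An appendix, not used in the proof, shows that for $\lambda=\kappa$ the algebra $\mathbb F$ is the completion of Merimovich's forcing $\mathbb P_E$. So the theorem also follows for that particular forcing. We do not treat the pcf application in [M1, §4].

Several ingredients are borrowed. The Cohen forcing and the map $\sigma$ below come from [M1], where $\sigma$ appears as the Cohen part of $j(p)_{\langle\operatorname{mc}(p)\rangle}$. Lemma 1 is an elementary form of the "good pair" construction in [M3]. The model for $\mathbb F$ is the folklore description of the ordinary Prikry algebra as the algebra of sets $X\subseteq[\kappa]^{<\omega}$ satisfying $s\in X\iff s\cup\{\kappa\}\in j(X)$. For another Boolean-algebraic generalization of Prikry forcing, see Thümmel [T].

### Preliminaries

Besides textbook forcing and cardinal arithmetic, we use only Kunen's theorem [K]: if $\delta$ is the least fixed point of $j$ above $\kappa$, then $j[\delta]\notin M$. It implies that $j(\mu)>\mu$ for all $\mu\in[\kappa,\lambda]$. In particular, a regular $\lambda$ satisfies $j(\operatorname{cf}\lambda)>\lambda$. When $\lambda=\kappa$, Kunen's theorem is not needed.

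Put $\rho=\operatorname{cf}\lambda$ and $\theta=|j(\lambda)|$. For the main case, read $\rho=\lambda=\kappa$ throughout.

By GCH, $\lambda^{<\rho}=\lambda$, so $M$ satisfies $j(\lambda)^{<j(\rho)}=j(\lambda)$. Since $\lambda<j(\rho)$ and $M$ contains every function from $\lambda$ to $j(\lambda)$, we have
$$\theta^\lambda=\theta .$$
In particular, $\theta>\lambda$.

## 2. The algebra

Let $I=j(\lambda)\setminus j[\lambda]$, a set of size $\theta$. Let $Q$ be the set of partial functions from $I$ to $[\lambda]^{<\omega}$ of size at most $\lambda$, ordered by reverse inclusion. This Cohen forcing is separative and has size $\theta$. It is closed under unions of decreasing sequences of length at most $\lambda$. It is $\lambda^{++}$-cc by the $\Delta$-system lemma, since $2^\lambda=\lambda^+$.

Let $\mathbb B\supseteq Q$ be its Boolean completion. **The symbols $\bigvee$ and $\bigwedge$ always denote joins and meets in $\mathbb B$.**

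For $q\in Q$, let $C_q$ be the set of conditions that have the same domain as $q$ and differ from $q$ at fewer than $\rho$ points. The sets $C_q$ partition $Q$, and $|C_q|\le\lambda^{<\rho}=\lambda$.

**Lemma 1.** *If $D\subseteq Q$ is dense open, then $\{q:C_q\subseteq D\}$ is dense.*

*Proof.* For any $q$ there is $t\in Q$, with domain disjoint from $\operatorname{dom}q$, such that $r\cup t\in D$ for all $r\in C_q$. To find it, run through the at most $\lambda$ members $r$ of $C_q$, each time enlarging $t$ so that $r\cup t\in D$, and take unions at limits. Write $q'=q\cup t$.

Starting from any $q_0$, define $\langle q_i:i\le\rho\rangle$ by $q_{i+1}=q_i'$, with unions at limits. Let $r\in C_{q_\rho}$. Since $\rho$ is regular, there is $i<\rho$ such that $r$ agrees with $q_\rho$ outside $\operatorname{dom}q_i$. Then $r$ extends $(r\restriction\operatorname{dom}q_i)\cup(q_{i+1}\setminus q_i)$, which is in $D$. ∎

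For $q\in Q$, obtain $\sigma(q)$ from $j(q)$ by adding $\alpha$ to the value at $j(\alpha)$:
$$\sigma(q)(j(\alpha))=j[q(\alpha)]\cup\{\alpha\}\qquad(\alpha\in\operatorname{dom}q).$$
All other values of $j(q)$ are unchanged. Since $j\restriction\operatorname{dom}q\in M$, we have $\sigma(q)\in j(Q)$. Moreover,
$$r\le q\ \Longrightarrow\ \sigma(r)\le\sigma(q),\qquad\qquad \sigma(q)\in j(C_q). \tag{$*$}$$
The first assertion holds because $j(\operatorname{dom}q)\cap j[I]=j[\operatorname{dom}q]$. The second holds because we changed at most $\lambda<j(\rho)$ values of $j(q)$.

Define $T:\mathbb B\to\mathbb B$ by
$$Tb=\bigvee\{q\in Q:\sigma(q)\le j(b)\}.$$
Call $A\subseteq\mathbb B$ *$\lambda^+$-directed* if every subset of $A$ of size at most $\lambda$ has an upper bound in $A$.

**Lemma 2.** *$T$ preserves complements. If $|A|<\kappa$ or $A$ is $\lambda^+$-directed, then $T(\bigvee A)=\bigvee T[A]$.*

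*Proof.* Clearly $T$ is monotone. Also $Tb\wedge T(\neg b)=0$. Otherwise, by $(*)$, some $\sigma(q)$ would lie below both $j(b)$ and $j(\neg b)$.

Let $A$ be as stated and put $b=\bigvee A$. By Lemma 1, there are densely many $q$ such that each member of $C_q$ lies below a member of $A\cup\{\neg b\}$. Fix such a $q$. Some $A_0\subseteq A\cup\{\neg b\}$ of size less than $\kappa$ already has this property. Indeed, in the directed case two elements suffice, since $|C_q|\le\lambda$.

By elementarity and $(*)$, $\sigma(q)$ lies below a member of $j(A_0)=j[A_0]$. Thus $q\le Ta$ for some $a\in A_0$. By density,
$$T(\neg b)\vee\bigvee T[A]=1 .$$
Taking $A=\{b\}$ shows that $T(\neg b)=\neg Tb$ for every $b$. The display now gives $Tb\le\bigvee T[A]$, and monotonicity gives the reverse inequality. ∎

Let
$$\mathbb F=\{b\in\mathbb B:Tb=b\}.$$
By Lemma 2, **$\mathbb F$ is a subalgebra of $\mathbb B$, closed under joins and meets of size less than $\kappa$ and under $\lambda^+$-directed joins.** As a subalgebra of $\mathbb B$, it is $\lambda^{++}$-cc.

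It is also complete. If $A\subseteq\mathbb F$ and $b=\bigvee A$, then $b\le Tb$. Hence $\bigvee_{n<\omega}T^nb$ is the least fixed point above $b$, and so is the supremum of $A$ in $\mathbb F$.

From now on, $G$ is $V$-generic for $\mathbb F^+=\mathbb F\setminus\{0\}$. The symbols $\Vdash$ and $\|\cdot\|$ refer to forcing with $\mathbb F$.

## 3. Short sequences

**Lemma 3.** *Let $\mu<\kappa$, let $X\in V$, and let $f:\mu\to X$ belong to $V[G]$.*

*(a) If $X=\{0,1\}$, then $f\in V$.*

*(b) The range of $f$ is contained in a member of $([X]^{\le\lambda})^V$.*

*Proof.* Suppose $\langle A_i:i<\mu\rangle\in V$, where $A_i\subseteq\mathbb F$ and $\bigvee A_i=1$. Given $p\in\mathbb F^+$, the closure of $Q$ yields $q\in Q$ and $a_i\in A_i$ such that $q\le p\wedge\bigwedge_{i<\mu}a_i$. This meet belongs to $\mathbb F^+$. By genericity, there is therefore a sequence $\langle a_i:i<\mu\rangle$ **in $V$** with $a_i\in A_i\cap G$ for all $i$.

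Choose a name $\dot f$ for $f$ that is forced to be a function from $\mu$ to $X$. For (a), apply the preceding paragraph to
$$A_i=\{\|\dot f(i)=0\|,\ \|\dot f(i)=1\|\}.$$
For (b), use
$$A_i=\{\|\dot f(i)\in\check Y\|:Y\in[X]^{\le\lambda}\}.$$
This family is $\lambda^+$-directed, so its join in $\mathbb B$ lies in $\mathbb F$. That join therefore equals the supremum of $A_i$ in $\mathbb F$, which is $1$. We obtain $\langle Y_i:i<\mu\rangle\in V$ with $f(i)\in Y_i\in[X]^{\le\lambda}$, and $\bigcup_iY_i$ is as required. ∎

Part (a) proves clause 1 of the theorem. In particular, $\kappa$ remains a strong limit cardinal.

## 4. The new sets

Let $\langle h_\alpha:\alpha\in I\rangle$ name the generic function of the Cohen forcing $Q$, so each $h_\alpha$ names a finite subset of $\lambda$. Write $[\![\cdot]\!]$ for truth values in $\mathbb B$.

For $\alpha,\beta\in I$ and any binary relation $R\in V$ on $[\lambda]^{<\omega}$,
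$$T[\![R(h_\alpha,h_\beta)]\!]=[\![\,j(R)\big(j[h_\alpha]\cup\{\alpha\},\ j[h_\beta]\cup\{\beta\}\big)\,]\!].$$
To see this, put $b=[\![R(h_\alpha,h_\beta)]\!]$ and let $\alpha,\beta\in\operatorname{dom}q$. If the values of $\sigma(q)$ at $j(\alpha)$ and $j(\beta)$ satisfy $j(R)$, then $\sigma(q)\le j(b)$, so $q\le Tb$. If they do not, then likewise $q\le T(\neg b)=\neg Tb$.

Since $I$ is disjoint from $j[\lambda]$, this formula has the following instances, for $\xi<\lambda$ and $\gamma<\mu\le\lambda$.

- **(i)** $e_{\alpha\xi}:=[\![\xi\in h_\alpha]\!]$ belongs to $\mathbb F$.
- **(ii)** $T[\![h_\alpha=h_\beta]\!]=0$ if $\alpha\ne\beta$.
- **(iii)** $[\![h_\alpha\cap\gamma=s]\!]\in\mathbb F$ if $j(\gamma)\le\alpha$ and $s\in[\gamma]^{<\omega}$.
- **(iv)** $T[\![h_\alpha\cap[\gamma,\mu)=\emptyset]\!]=0$ if $j(\gamma)\le\alpha<j(\mu)$.

By (i), we can define in $V[G]$
$$x_\alpha=\{\xi<\lambda:e_{\alpha\xi}\in G\}\qquad(\alpha\in I).$$
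For $p\in\mathbb F^+$ and sets $s\subseteq y\subseteq\lambda$ in $V$, we have
$$\begin{aligned}
p\Vdash\dot x_\alpha=\dot x_\beta&\iff p\le[\![h_\alpha=h_\beta]\!],\\
p\Vdash\dot x_\alpha\cap y=s&\iff p\le[\![h_\alpha\cap y=s]\!].
\end{aligned}\tag{$**$}$$
In the first line, both sides say that $p\wedge e_{\alpha\xi}=p\wedge e_{\beta\xi}$ for all $\xi$. In the second, both say that $p\le e_{\alpha\xi}$ for $\xi\in s$ and $p\le\neg e_{\alpha\xi}$ for $\xi\in y\setminus s$.

**Lemma 4.** *The sets $x_\alpha$, for $\alpha\in I$, are distinct. Every $V$-regular $\mu\in[\kappa,\lambda]$ has cofinality $\omega$ in $V[G]$.*

*Proof.* If $Tb=0$, then no $p\in\mathbb F^+$ lies below $b$, since otherwise $p=Tp\le Tb=0$. So distinctness follows from (ii) and $(**)$.

Given $\mu$, let $\alpha=\sup j[\mu]$. The set $j[\mu]$ belongs to $M$, where $j(\mu)$ is a regular cardinal greater than $\mu$. Thus $j(\gamma)<\alpha<j(\mu)$ for every $\gamma<\mu$. In particular, $\alpha\in I$.

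Fix $\gamma<\mu$. By (iv) and $(**)$, $x_\alpha$ meets $[\gamma,\mu)$. The elements $[\![h_\alpha\cap\gamma=s]\!]$, for $s\in[\gamma]^{<\omega}$, have join $1$ in $\mathbb B$ and lie in $\mathbb F$ by (iii). So $G$ contains one of them, and $x_\alpha\cap\gamma$ is finite by $(**)$. Hence $x_\alpha\cap\mu$ is cofinal in $\mu$ and has order type $\omega$. ∎

This proves clause 2.

For clause 3, regular cardinals below $\kappa$ remain regular by clause 1, and those above $\lambda^+$ by the chain condition. Suppose that $(\lambda^+)^V$ is not regular in $V[G]$. Its new cofinality is at most $\lambda$ and is regular in both models, so it is less than $\kappa$ by clause 2. By Lemma 3(b), $V$ then contains a cofinal subset of $\lambda^+$ of size at most $\lambda$, which is impossible. This proves clause 3.

## 5. The value of $2^\kappa$

The successor of $\kappa$ in $V[G]$ is regular in both models, so it exceeds $\lambda$ by clause 2. Thus $|\lambda|=\kappa$ in $V[G]$. The cardinal $\theta$ is preserved, and Lemma 4 gives $\theta$ distinct subsets of $\lambda$. Hence $2^\kappa\ge\theta$.

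For the upper bound we count names.

**Lemma 5.** *In $V$, $\mathbb F^+$ has a dense subset $P$ of size at most $\theta$.*

*Proof.* We first show that $c=\bigvee C_q$ belongs to $\mathbb F$ for every $q\in Q$. The conditions $r$ with $\operatorname{dom}r=\operatorname{dom}q$ form a maximal antichain. If such an $r$ is in $C_q$, then every member of $C_r$ lies below $c$. By $(*)$, $\sigma(r)\le j(c)$, so $r\le Tc$. If $r\notin C_q$, then every member of $C_r$ lies below $\neg c$, and likewise $r\le\neg Tc$. Therefore $Tc=c$.

Given $p\in\mathbb F^+$, use Lemma 1 to find $q\le p$ such that each member of $C_q$ lies below $p$ or below $\neg p$. Then
$$p\wedge\bigvee C_q=\bigvee\{r\in C_q:r\le p\}$$
belongs to $\mathbb F^+$ and is a join of at most $\lambda$ members of $Q$. There are at most $\theta^\lambda=\theta$ such joins. ∎

Let $f:\omega\to\kappa$ belong to $V[G]$, with name $\dot f$. For each $n$, choose $p_n\in G\cap P$ deciding $\dot f(n)$. By Lemma 3(b), some $Y\in([P]^{\le\lambda})^V$ contains every $p_n$. The set
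$$S=\{(p,n,\xi)\in Y\times\omega\times\kappa:p\Vdash\dot f(n)=\xi\}$$
belongs to $([P\times\omega\times\kappa]^{\le\lambda})^V$. It determines $f$, because
$$f=\{(n,\xi):\exists p\in G\ (p,n,\xi)\in S\}.$$
There are at most $(\theta^\lambda)^V=\theta$ possibilities for $S$, so $\kappa^\omega\le\theta$ in $V[G]$. Since $\kappa$ is a strong limit of cofinality $\omega$ there, $2^\kappa=\kappa^\omega\le\theta$. This proves clause 4 and completes the proof of the theorem. ∎

**Remark.** Some restriction on singular $\lambda$ is necessary. Suppose $\omega<\operatorname{cf}\lambda<\kappa$, and let $W\supseteq V$ satisfy clauses 1 and 2. In $W$ we have $|\lambda|=\kappa$ and $\operatorname{cf}\lambda>\omega$. The tree $({}^{<\lambda}2)^V$ has size $\lambda$ in $V$, so in $W$ it is a union of sets $X_n$, $n<\omega$, each of size less than $\kappa$. Each member of $({}^\lambda2)^V$ has cofinally many initial segments in a single $X_n$, and so is the union of a subset of $X_n$. There are at most $\sum_n2^{|X_n|}\le\kappa$ such unions. Thus $(\lambda^+)^V$ is collapsed, and clause 3 fails.

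## Appendix. The algebra $\mathbb F$ is the completion of $\mathbb P_E$

Let $\lambda=\kappa$, so that $I=j(\kappa)\setminus\kappa$. We recall the forcing of [M1, §3], identifying finite sets with increasing sequences.

For $\alpha,\beta\in I$, write $\beta\le_E\alpha$ if $\beta\le\alpha$ and $j(\pi_{\alpha\beta})(\alpha)=\beta$ for some $\pi_{\alpha\beta}:\kappa\to\kappa$. Fix such maps, with $\pi_{\alpha\alpha}$ the identity.

A condition of $\mathbb P_E$ is a triple $p=(f,\alpha,L)$. Here $f\in Q$ has domain $d\ni\kappa$, and $\beta\le_E\alpha$ for all $\beta\in d$. The function $L$ labels a tree of finite increasing sequences from $\kappa$ by members of $[d]^{<\kappa}$. The *stems* of $p$ are defined by $f_\emptyset=f$ and the following rule: $f_{t\nu}$ results from $f_t$ by adding $\pi_{\alpha\beta}(\nu)$ to $f_t(\beta)$ for each $\beta\in L(t\nu)$. At every node $t$, with successor set $S_t$, one requires:

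- $\alpha\in j(S_t)$ and $j(\nu\mapsto L(t\nu))(\alpha)=j[d]$;
- for $\nu\in S_t$, the label $L(t\nu)$ contains $\kappa$, and each added ordinal exceeds those already present at its coordinate.

The first requirement gives
$$\sigma(f_t)=j(\nu\mapsto f_{t\nu})(\alpha). \tag{$\dagger$}$$

Let $p_t$ consist of $f_t$, $\alpha$, and the labelled tree above $t$. A condition $(f',\alpha',L')$ *directly extends* $p$ if $f'\supseteq f$, $\alpha\le_E\alpha'$, and each of its nodes $t\nu$ satisfies the following, where $\pi=\pi_{\alpha'\alpha}$ acts coordinatewise:

- $\pi(t\nu)$ is a node of $p$, and $L'(t\nu)\cap d=L(\pi(t\nu))$;
- $\pi_{\alpha'\beta}(\nu)=\pi_{\alpha\beta}(\pi(\nu))$ for all $\beta\in L(\pi(t\nu))$.

The order is generated by direct extensions and the relations $p_t\le p$. Thus, if $p'\le p$, every stem of $p'$ extends a stem of $p$.

**Lemma 6.** *Let $q\in Q$ have domain $d\ni\kappa$. Given finitely many conditions $(f^i,\alpha^i,L^i)$, possibly none, with $f^i\subseteq q$, there is a condition $(q,\alpha,L)$ directly extending them all.*

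*Proof.* List $d$ together with the $\alpha^i$ as $\langle\beta_\xi:\xi<\kappa\rangle$, allowing repetitions. This sequence lies in $M$ and is bounded in $j(\kappa)$. Let $e:\kappa\to{}^{<\kappa}\kappa$ take every value $\kappa$ times. Choose $\alpha<j(\kappa)$ above all $\beta_\xi$ with $j(e)(\alpha)=\langle\beta_\xi:\xi<\kappa\rangle$. The map $\nu\mapsto e(\nu)(\xi)$, set to $0$ where undefined, witnesses $\beta_\xi\le_E\alpha$.

Put $L(t\nu)=d\cap\{\beta_\xi:\xi\in\operatorname{dom}e(\nu)\}$. Build the tree recursively, admitting $t\nu$ whenever it meets all the requirements on that node listed above. After applying $j$, these requirements hold at $\nu=\alpha$. Indeed, there each projection to $\beta$ takes the value $\beta\ge\kappa$, the new label is $j[d]$, and the corresponding label from $L^i$ is $j[\operatorname{dom}f^i]$. Hence $\alpha\in j(S_t)$ at every node. ∎

**Proposition.** *$\mathbb P_E$ embeds densely into $\mathbb F^+$.*

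*Proof.* Let $y(p)$ be the join of the stems of $p$. By $(\dagger)$, $y(p)\le Ty(p)$. Therefore
$$\iota(p)=\bigvee_{n<\omega}T^ny(p)$$
belongs to $\mathbb F^+$. The map $\iota$ preserves order, because $y$ does.

If $\iota(p)\wedge\iota(p')\neq0$, then $T^n(y(p)\wedge y(p'))\ne0$ for some $n$. So some stems $f_t$ of $p$ and $f'_{t'}$ of $p'$ are compatible in $Q$. By Lemma 6, $p_t$ and $p'_{t'}$ have a common extension. Thus $\iota$ preserves incompatibility.

Finally, let $b\in\mathbb F^+$. By Lemma 1, choose $q\le b$ with $\kappa\in\operatorname{dom}q$ such that every member of $C_q$ lies below $b$ or below $\neg b$. If $r\in C_q$ and $r\le b$, then $\sigma(r)\le j(b)$. Otherwise $(*)$ gives $\sigma(r)\le j(\neg b)$, whence $r\le T(\neg b)=\neg b$.

Take a condition $(q,\alpha,L)$ from Lemma 6. All its stems lie in $C_q$. By $(\dagger)$, whenever $f_t\le b$ we have
$$\alpha\in j(\{\nu\in S_t:f_{t\nu}\le b\}).$$
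Pruning the tree level by level gives a condition $p$ all of whose stems lie below $b$. Then $\iota(p)\le b$. ∎

## References

[G] M. Gitik, *Prikry-type forcings*, in: Handbook of Set Theory, Springer, 2010, 1351–1447.

[GM] M. Gitik and M. Magidor, *The singular cardinal hypothesis revisited*, in: Set Theory of the Continuum, Springer, 1992, 243–279.

[H] Y. Hayut, *Prikry type forcings and the Bukovský–Dehornoy phenomena*, arXiv:2308.05553.

[K] K. Kunen, *Elementary embeddings and infinitary combinatorics*, J. Symbolic Logic 36 (1971), 407–413.

[M1] C. Merimovich, *Prikry on extenders, revisited*, Israel J. Math. 160 (2007), 253–280. Section numbers and statements refer to the 2003 version, arXiv:math/0305269.

[M2] C. Merimovich, *Supercompact extender based Prikry forcing*, Arch. Math. Logic 50 (2011), 591–602.

[M3] C. Merimovich, *Supercompact extender based Magidor–Radin forcing*, arXiv:1608.00518.

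[T] E. Thümmel, *Open mappings on extremally disconnected compact spaces*, Acta Univ. Carolin. Math. Phys. 47 (2006), no. 2, 73–105.
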